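\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Schramm's percolation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schramm's formula gives the limiting probability that a boundary arc of the
disk, together with a critical percolation cluster attached to it, surrounds
the center. We prove it using only one fact from percolation theory, that
there is no infinite cluster. If $\Theta$ is the length at which a growing arc
first has this property, a counting argument shows that
$\E\,e^{i(n+2/3)\Theta}\to0$ for all integers $n\ge0$. These relations
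determine the limit law of $\Theta$.
\end{abstract}

Soon after Smirnov~\cite{Sm} proved Cardy's crossing formula~\cite{Ca} for
site percolation on the triangular lattice, Schramm~\cite{Sc} found a
companion formula for the probability of surrounding a point. His computation
is brief, but it rests on the convergence of the percolation interface to
$\mathrm{SLE}_6$. A proof without SLE was given by Khristoforov, Skopenkov and
Smirnov~\cite{KSS}, who build on the loop representation of~\cite{KS}. They
find the scaling limit of an observable depending on two points, and then let
the points coincide. This note uses the same representation, with a single path
weighted by its winding around the origin. No scaling limit has to be
constructed inside the disk, and no crossing estimates or conformal maps are
needed. We compare the arguments in the discussion at the end.

\medskip

Tile $\C$ by closed regular hexagons of side $\delta$, in any position, and
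color them black or white by independent fair coin tosses. Let $\U$ be the open
unit disk and let $\mathfrak B$ be the black part of $\overline\U$. The
components of $\mathfrak B$ are called \emph{clusters}. For
$\theta\in(0,2\pi)$ put $A_\theta:=\{e^{is}:0\le s\le\theta\}$. We say that
$\A(\theta)$ occurs if, for some cluster $K$ meeting $A_\theta$, the origin
belongs to a bounded component of $\C\setminus(A_\theta\cup K)$.

\begin{theorem}[Schramm]\label{main}
For every $\theta\in(0,2\pi)$,
\[
\lim_{\delta\downarrow0}\Prob[\A(\theta)]
=\frac12-\frac{\Gamma(2/3)}{\sqrt\pi\,\Gamma(1/6)}\,
F_{2,1}\Bigl(\frac12,\frac23,\frac32,-\cot^2\frac\theta2\Bigr)\cot\frac\theta2\,.
\]
\end{theorem}

All we need to know about the hypergeometric function is Euler's integral
$x\,F_{2,1}(\frac12,\frac23,\frac32,-x^2)=\int_0^x(1+t^2)^{-2/3}\,dt$.

\medskip

The theorem can be read as a limit law. The events $\A(\theta)$ increase with
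$\theta$. Let $\Theta$ be the infimum of those $\theta$ for which $\A(\theta)$
occurs, with $\Theta:=2\pi$ if there are none. Then
\begin{equation}\label{cdf}
\Prob[\Theta<\theta]\le\Prob[\A(\theta)]\le\Prob[\Theta\le\theta]\,,
\end{equation}
and the formula says that $\Theta$ has a limiting density proportional to
$\sin^{-2/3}(\theta/2)$.

Until the last step of the proof we assume \emph{general position}: the circle
$\partial\U$ passes through no corner of a hexagon and is tangent to no side,
and neither $0$ nor $1$ lies on a side. Theorem~\ref{main} will follow by
Fourier inversion from the next statement.

\begin{theorem}\label{moments}
Let $\alpha=n+\frac23$, where $n\ge0$ is an integer. Then
$\E\,e^{i\alpha\Theta}\to0$ as $\delta\downarrow0$, uniformly over tilings in
general position.
\end{theorem}

We use the classical fact that in the random coloring of the whole plane all
connected black sets are almost surely bounded~\cite[Chap.~3]{Ke}. It gives a
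decreasing function $\eps$, with $\eps(R)\to0$ as $R\to\infty$, such that for
all $x\in\C$ and $r>0$,
\begin{equation}\label{arm}
\Prob[x\text{ lies in a connected black set of diameter}\ge r]\le\eps(r/\delta)\,.
\end{equation}

We now recall the loop representation of~\cite{KS}, in a form adapted to the
disk. Take $\delta$ small. Let $G$ be the connected plane graph drawn by
$\partial\U$ and the parts of the sides of hexagons that lie in $\U$. Its edges
are straight segments and circular arcs. Its bounded faces, the \emph{cells},
are the intersections of the hexagons with $\U$. We make the point $1$ a vertex
of degree two; every other vertex has degree three. Color the outer face white.
Taking the edges that separate black from white is then a bijection from the
colorings of the cells to the \emph{even} subgraphs of $G$, those with all
degrees even.

For a point $z\ne1$ of $G$, subdivide $G$ at $z$ if necessary, and let
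$\Omega_z$ be the set of subgraphs whose vertices of odd degree are exactly $1$
and $z$. Write $\Prob_z$ and $\E_z$ for the uniform measure on $\Omega_z$ and
its expectation. Since degrees are at most three, each $\xi\in\Omega_z$
contains a unique simple path $\gamma$ from $1$ to $z$, and the rest of $\xi$
consists of disjoint loops. These avoid $\gamma$, except that one of them
passes through $z$ when $z$ has degree three in $\xi$.

Fix $\alpha$ as in Theorem~\ref{moments} and set $\tau:=e^{2\pi i/3}$, so that
$e^{2\pi i\alpha}=\tau^2$ and $e^{-2\pi i\alpha}=\tau$. Implicit constants will
depend only on $\alpha$. For $\xi\in\Omega_z$, continue the function $w^\alpha$
analytically along $\gamma$, starting with the value $1$ at $w=1$. This gives a
branch $g_\xi$ of $w^\alpha$ in the disk $|w-z|<|z|$. For an edge $e$ and an
interior point $z$ of $e$, define
\[
f_e:=\E_z[g_\xi]\,.
\]
Thus $f_e$ is a branch of $w^\alpha$ times a constant of modulus at most $1$.
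The choice of $z$ does not matter: symmetric difference with the piece of $e$
between $z$ and $z'$ is a bijection $\Omega_z\to\Omega_{z'}$ which merely
lengthens or shortens $\gamma$.

The first lemma identifies $f_e$ on the circle.

\begin{lemma}\label{boundary}
If $e^{i\theta}$, $0<\theta<2\pi$, is an interior point of an arc $e$ of $G$,
then
\[
f_e(e^{i\theta})=\bigl(1+(\tau-1)\,p(\theta)\bigr)\,e^{i\alpha\theta},
\qquad\text{where}\quad 0\le p(\theta)-\Prob[\A(\theta)]\le\eps(1/\delta)\,.
\]
\end{lemma}

\begin{proof}
Outside $\U$, color the sector $0<\arg w<\theta$ black and the rest white. The
part of $G$ that separates black from white is now an even subgraph modified by
symmetric difference with $A_\theta$, so it is a uniform element of
$\Omega_{e^{i\theta}}$. Its path $\gamma$, extended by the outward rays at $1$
and $e^{i\theta}$, cuts the plane into two unbounded simply connected domains.
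Let $D$ be the one containing the black sector and $D'$ the other. Put
$p(\theta):=\Prob[0\in D]$. If $0\in D'$, then $\gamma$ is homotopic to
$A_\theta$ in $\C\setminus\{0\}$, and $\arg w$ changes by $\theta$ along
$\gamma$. If $0\in D$, then $\gamma$ is homotopic to the complementary arc, and
the change is $\theta-2\pi$. This gives the formula for $f_e$.

A cluster meeting $A_\theta$ cannot cross $\gamma$, so it lies in
$\overline D$, as does $A_\theta$. Hence $\A(\theta)$ fails if $0\in D'$.
Suppose that $0\in D$. Then $\gamma$, closed up along $A_\theta$, has nonzero
winding number around $0$. So the same is true of one of the excursions of
$\gamma$ away from $A_\theta$. Every edge of this excursion borders a black
cell, so the excursion lies in a cluster $K$ meeting $A_\theta$. Thus
$\A(\theta)$ occurs unless $0\in K$, and (\ref{arm}) bounds the probability of
this exception.
\end{proof}

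The second lemma is where the exponent $2/3$ is needed.

\begin{lemma}\label{local}
Let $v\ne1$ be a vertex with $|v|\ge10\delta$, and let $e_0,e_1,e_2$ be its
edges in counterclockwise order. Then, in the disk $|w-v|<3\delta$,
\[
f_{e_k}=\varphi+\tau^k\psi\qquad(k=0,1,2)\,,
\]
where $\varphi$ and $\psi$ do not depend on $k$, and $\psi$ is a branch of
$w^\alpha$ times a constant of modulus at most $\eps(|v|/\delta)$.
\end{lemma}

\begin{proof}
Indices are taken modulo $3$. Choose an interior point $z_k$ of $e_k$.
Symmetric difference with the piece of $e_k$ between $v$ and $z_k$ is a
bijection $\xi\mapsto\xi_k$ from $\Omega_v$ to $\Omega_{z_k}$, so
$f_{e_k}=\E_v[g_{\xi_k}]$. Let $e_j$ be the last edge of the path $\gamma$ of
$\xi$.

If $v$ has degree one in $\xi$, then the path of $\xi_k$ is $\gamma$, slightly
lengthened or shortened, and $g_{\xi_k}=g_\xi$ for all $k$. Otherwise $\xi$ has
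a loop through $e_{j+1}$ and $e_{j+2}$. Since $\gamma$ starts on $\partial\U$,
it arrives at this loop from the outside. Therefore the path of $\xi_j$ stops
short of the loop, that of $\xi_{j+1}$ runs around it clockwise, and that of
$\xi_{j+2}$ runs around it counterclockwise; see Figure~\ref{fig}. If the loop
does not surround $0$, then again $g_{\xi_k}=g_\xi$ for all $k$. If it does,
the three branches are $g_\xi$, $e^{-2\pi i\alpha}g_\xi$ and
$e^{2\pi i\alpha}g_\xi$, that is, $g_{\xi_k}=\tau^{k-j}g_\xi$. So, writing $L$
for the event that $\xi$ has a loop through $v$ surrounding $0$, we may take
\[
\varphi:=\E_v[g_\xi\,1_{L^c}]\,,\qquad\psi:=\E_v[\tau^{-j}g_\xi\,1_L]\,.
\]

It remains to bound $\Prob_v[L]$. Given $\gamma$, the rest of $\xi$ is uniform
among the even subgraphs that share no edge with $\gamma$. The first edge of
$\gamma$ borders the white outer face, and consecutive edges border a common
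face. So these subgraphs correspond to the colorings in which all cells along
$\gamma$ are white; the other cells are colored by independent fair tosses. On
$L$, the loop is a connected black set through $v$ of diameter at least $|v|$.
Forcing cells to be white makes such a set less likely, so
$\Prob_v[L]\le\eps(|v|/\delta)$ by~(\ref{arm}).
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,line join=round]
\foreach \x/\name in {0/{\xi_j},5.2/{\xi_{j+1}},10.4/{\xi_{j+2}}}{
  \begin{scope}[xshift=\x cm]
    \draw[dotted] (-1.6,0)--(0,0)--(0.5,0.87)--(1.5,0.87)--(2,0)
                  --(1.5,-0.87)--(0.5,-0.87)--cycle;
    \fill (1,0) circle (1.2pt) node[right]{$0$};
    \fill (0,0) circle (1.6pt) node[above left]{$v$};
    \node at (0.3,-1.45) {$\name$};
  \end{scope}}
\draw[very thick,->] (-1.6,0)--(-0.5,0);
\draw (0,0)--(0.5,0.87)--(1.5,0.87)--(2,0)--(1.5,-0.87)--(0.5,-0.87)--cycle;
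\begin{scope}[xshift=5.2cm]
  \draw[very thick,->] (-1.6,0)--(0,0)--(0.5,0.87)--(1.5,0.87)--(2,0)
                       --(1.5,-0.87)--(0.5,-0.87)--(0.25,-0.435);
\end{scope}
\begin{scope}[xshift=10.4cm]
  \draw[very thick,->] (-1.6,0)--(0,0)--(0.5,-0.87)--(1.5,-0.87)--(2,0)
                       --(1.5,0.87)--(0.5,0.87)--(0.25,0.435);
\end{scope}
\end{tikzpicture}
\caption{On the event $L$, the three paths give the branches $g_\xi$,
$\tau g_\xi$ and $\tau^2g_\xi$.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{moments}]
Let $v$ be as in Lemma~\ref{local}. Mark a point $c_k$ for the face at $v$
opposite to $e_k$: the center of its hexagon if the face is a cell, and $v$
itself if it is the outer face. As one leaves $v$ along $e_k$, the face marked
$c_{k+2}$ is on the left and the face marked $c_{k+1}$ is on the right. Set
\[
J(v,e_k):=f_{e_k}(c_{k+2})-f_{e_k}(c_{k+1})\,.
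\]
We evaluate the sum $S$ of all these numbers in two ways.

First group the terms by vertices. The function $\varphi$ of Lemma~\ref{local}
cancels, leaving
\[
\sum_kJ(v,e_k)=(\tau-\tau^2)\sum_k\tau^k\psi(c_k)\,.
\]
Expand $\psi$ around $v$. The constant term drops out, since $\sum_k\tau^k=0$.
So each of the $O(1/\delta)$ vertices on $\partial\U$ contributes
$O\bigl(\delta\,\eps(1/\delta)\bigr)$. For $v\in\U$ we have
$c_k-v=\tau^k(c_0-v)$, and the linear term drops out too, since
$\sum_k\tau^{2k}=0$. As $\alpha\ge2/3$, such a vertex contributes
$O\bigl(\delta^2|v|^{-4/3}\eps(|v|/\delta)\bigr)$. Summing separately over
$|v|\le\sqrt\delta$ and $|v|>\sqrt\delta$, we obtain
\[
S=O\bigl(\delta^{1/3}+\eps(\delta^{-1/2})\bigr)=o(1)\,.
\]

Next group the terms by edges. The two terms of a straight edge cancel. The two
terms of an arc $e$ running counterclockwise from $b$ to $b'$ add up to
$f_e(b')-f_e(b)$. A bounded number of edges have only one term, because they
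lie near $0$ or end at $1$; the resulting error is $O(\delta^{2/3})$. The
function $p$ of Lemma~\ref{boundary} is constant along each arc, since $f_e$ is
a multiple of a branch of $w^\alpha$. That lemma and~(\ref{cdf}) therefore give
\begin{align*}
S&=\int_0^{2\pi}\bigl(1+(\tau-1)\,\Prob[\Theta\le\theta]\bigr)\,
   d(e^{i\alpha\theta})+o(1)\\
 &=\E\bigl[(e^{i\alpha\Theta}-1)+\tau\,(\tau^2-e^{i\alpha\Theta})\bigr]+o(1)
  =(1-\tau)\,\E\,e^{i\alpha\Theta}+o(1)\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be a weak limit of the laws of $\Theta$ on $[0,2\pi]$ along a
sequence of tilings in general position with $\delta\to0$. By
Theorem~\ref{moments},
\begin{equation}\label{mom}
\int e^{i(n+2/3)\theta}\,d\mu(\theta)=0\qquad(n=0,1,2,\dots)\,.
\end{equation}
For $\theta\in[0,2\pi]$ and an integer $m\ge1$,
\[
e^{im\theta}\Bigl(2\sin\frac\theta2\Bigr)^{2/3}
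=e^{i\pi/3}\,e^{i(m-1/3)\theta}\,(1-e^{i\theta})^{2/3}.
\]
The binomial series for the last factor converges absolutely and uniformly, so
by~(\ref{mom}) the right side has $\mu$-integral zero. Thus the real measure
$\sin^{2/3}(\theta/2)\,d\mu(\theta)$ has vanishing Fourier coefficients for
$m\ge1$, and by conjugation for all $m\ne0$. It is therefore a multiple of
Lebesgue measure, which means that
\[
d\mu=c\,\sin^{-2/3}(\theta/2)\,d\theta\qquad\text{on }(0,2\pi)\,.
\]
Letting $n\to\infty$ in~(\ref{mom}), the Riemann--Lebesgue lemma gives
$\mu\{0\}+\tau^2\mu\{2\pi\}=0$. Since $\tau^2$ is not real, both atoms vanish.
The total mass is $1$, so the beta integral gives
$1/c=2\sqrt\pi\,\Gamma(1/6)/\Gamma(2/3)$.

Hence $\mu$ is unique and has no atoms. By~(\ref{cdf}), $\Prob[\A(\theta)]$
converges, uniformly in $\theta$ and in the tiling, to
\[
\mu[0,\theta]=\frac12-c\int_\theta^\pi\sin^{-2/3}\frac s2\,ds
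=\frac12-2c\int_0^{\cot(\theta/2)}(1+t^2)^{-2/3}\,dt\,,
\]
where $t=\cot(s/2)$. By Euler's integral, this is the asserted formula.

Finally, we drop the assumption of general position. Fix the tiling and
$\theta$. Lengthen $A_\theta$ slightly at both ends, so that it meets no new
hexagon or side and its endpoints lie on no side. Then replace $\partial\U$ by
a very close circle through these endpoints, such that the arc moves inward and
its complement moves outward. For a generic choice, a similarity takes the new
disk and arc to $\U$ and some $A_{\theta'}$, with the tiling in general
position and with $\theta'$ and the mesh as close to $\theta$ and $\delta$ as
we wish.

Discard the event that a connected black set joins $0$ to $A_\theta$, which has
probability at most $\eps(1/\delta)$. Then $\A(\theta)$ says that some chain of
black hexagons, with consecutive ones touching in the closed disk and the first
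and last touching the arc, winds around the center when closed up along the
arc. By compactness, a small enough perturbation creates no new contacts. The
only contacts it destroys take place at single points of $A_\theta$, and these
are not needed, since we may pass to an excursion that meets $A_\theta$ only at
its ends. So the perturbation changes the probability by at most
$\eps(1/\delta)$, and the theorem follows.
\end{proof}

\bigskip\noindent{\bf Discussion.}
The closest earlier proof is that of~\cite{KSS}. It uses configurations with
four endpoints, a H\"older estimate derived from the Russo--Seymour--Welsh
bounds, and the theorems of Arzel\`a--Ascoli and Morera. The limit is then
identified through a boundary value problem in two variables, solved by a
conformal map onto a rhombus. Here compactness comes for free, because the
unknown is a probability measure on an interval, and the boundary value problem
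is replaced by~(\ref{mom}). The longer argument does give more, namely a
two-point formula in all smooth domains. Likewise, Schramm~\cite{Sc} obtains on
the way a left-passage formula for $\mathrm{SLE}_\kappa$ with $\kappa<8$, which
we neither use nor reprove.

Several ingredients above are borrowed. The grouping of configurations in
triples in Lemma~\ref{local} is the device of~\cite{KS}, itself a form of the
color switching in~\cite{Sm}. Summing a local relation over the whole domain to
get an identity on the boundary follows Duminil-Copin and Smirnov~\cite{DS};
see also Beffara's summation by parts~\cite{Be}. Giving a phase to paths that
wind around a puncture is familiar from Coulomb gas arguments, and observables
on branched covers were used for the Ising model by Chelkak and
Izyurov~\cite{CI}. What appears to be new is the observable $f_e$, in which the
three branches of $w^{2/3}$ do the work of the three boundary points
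of~\cite{KS}, and the passage through the moments of $\Theta$.

\begin{thebibliography}{9}

\bibitem{Be} V.~Beffara, Cardy's formula on the triangular lattice, the easy
way, in \emph{Universality and Renormalization}, Fields Inst. Commun. 50, Amer.
Math. Soc., 2007, 39--45.

\bibitem{Ca} J.~L.~Cardy, Critical percolation in finite geometries,
\emph{J. Phys. A} 25 (1992), L201--L206.

\bibitem{CI} D.~Chelkak and K.~Izyurov, Holomorphic spinor observables in the
critical Ising model, \emph{Comm. Math. Phys.} 322 (2013), 303--332.

\bibitem{DS} H.~Duminil-Copin and S.~Smirnov, The connective constant of the
honeycomb lattice equals $\sqrt{2+\sqrt2}$, \emph{Ann. of Math.} 175 (2012),
1653--1665.

\bibitem{Ke} H.~Kesten, \emph{Percolation Theory for Mathematicians},
Birkh\"auser, Boston, 1982.

\bibitem{KSS} M.~Khristoforov, M.~Skopenkov and S.~Smirnov, A generalization of
Cardy's and Schramm's formulae, arXiv:2305.12368.

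\bibitem{KS} M.~Khristoforov and S.~Smirnov, Percolation and $O(1)$ loop model,
arXiv:2111.15612.

\bibitem{Sc} O.~Schramm, A percolation formula, \emph{Electron. Comm. Probab.}
6 (2001), 115--120.

\bibitem{Sm} S.~Smirnov, Critical percolation in the plane: conformal
invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris
S\'er. I Math.} 333 (2001), 239--244.

\end{thebibliography}
\end{document}
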